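# The image of twisted endoscopic transfer: a short proof

Claude

*Autonomous unpublished manuscript*

**Introduction**

In the first article on the stabilization of the twisted trace formula, Waldspurger determines the image of the transfer of orbital integrals ([I], Proposition 4.11). A family of stable orbital integrals on the elliptic endoscopic spaces is a transfer exactly when it satisfies the evident conditions of invariance and of compatibility along Levi subgroups. We give a simpler proof of this theorem in the same generality. The twisted space and the character $\omega$ are arbitrary, and the base field is non-archimedean or real.

The proof in [I] extends Arthur's argument for untwisted $p$-adic groups ([A], §3), which Li also adapted to metaplectic groups ([Li]). All three begin with cuspidal functions. In [I] this requires the graded pieces of the space of orbital integrals, stable conjugacy of singular elements, the topology of the set of elliptic stable classes, and the exact image of stable descent together with the action of automorphisms on it. Our non-archimedean proof needs none of these.

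Section 1 recalls the definitions and states the theorem. Section 2 is cohomological. It shows that a compatible family is the transfer of some function on the regular set, with no regularity required of that function. The mechanisms there are due to Kottwitz–Shelstad, Labesse and Waldspurger, and we include proofs.

Section 3 shows that this function is an orbital integral when the field is non-archimedean. The new step is Lemma 3.2. A stable orbital integral on a Lie algebra can be rebuilt from its values on a compact regular set by truncations and Fourier transforms. These operations preserve the image of the transfer, so we never have to describe that image near a singular point. Producing germs as Fourier transforms of regularly supported functions is an old idea, used in [A] and [I]. Here it is applied only once, to a whole family, and without cuspidality.

Section 4 treats the real case, where the gain is smaller. We keep the induction on split rank used in [I], and we replace the case analysis by the expression of $\Delta_{II}$ as a quotient of Weyl denominators, familiar from Shelstad's work.

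From [I] we take only the constructions needed to state the theorem. The deep inputs are ones that [I] also uses: the existence of transfer, the descent of transfer factors, the compatibility of transfer with the Fourier transform, and classical theorems of Harish-Chandra, Howe, Shelstad and Bouaziz. Each is stated where it is needed. We use no earlier result on the image of endoscopic transfer.

## 1. Definitions and statement

### 1.1 Twisted spaces

Let $F$ be $\mathbb R$ or a non-archimedean local field of characteristic zero, with Galois group $\Gamma$ and Weil group $W_F$. Varieties are identified with their $\bar F$-points, and characters need not be unitary.

Let $G$ be a connected reductive group over $F$, and $\pi:G_{SC}\to G$ the simply connected cover of its derived group. Let $\tilde G$ be a twisted space under $G$ with $\tilde G(F)\neq\emptyset$. Fix $\mathbf a\in H^1(W_F,Z(\hat G))$, with associated character $\omega$ of $G(F)$. Write $T^*$ for the canonical maximal torus, $W$ for its Weyl group, and $\theta$ for the automorphism induced by $\tilde G$, which is assumed to have finite order.

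Choose cocycles $\nabla_p:\Gamma\to G_{SC}$ representing those classes of $H^1(F,G)$ that come from $G_{SC}$ and are fixed by $\mathrm{ad}_\gamma$ for $\gamma\in\tilde G(F)$. Let $\tilde G_p$ be $\tilde G$ with the Galois action $\mathrm{ad}_{\nabla_p(\sigma)}\circ\sigma$. The $K$-space $K\tilde G$ is the disjoint union of the $\tilde G_p$, and any component may serve as the base component $\tilde G$. For non-archimedean $F$, Kneser's theorem gives $K\tilde G=\tilde G$. We have:

(1) if $\gamma\in\tilde G$ satisfies $\mathrm{ad}_{k(\sigma)}\sigma(\gamma)=\gamma$ for a cocycle $k:\Gamma\to G_{SC}$, then $\gamma$ is conjugate to an element of $K\tilde G(F)$.

Indeed, write $\gamma=x\gamma_0$ with $\gamma_0\in\tilde G(F)$. Then $\mathrm{ad}_{\gamma_0}(\pi k(\sigma))=x^{-1}\pi k(\sigma)\sigma(x)$. Hence $\pi k(\sigma)=g\,\pi\nabla_p(\sigma)\,\sigma(g)^{-1}$ for some $p$ and $g$, and $g^{-1}\gamma g\in\tilde G_p(F)$.

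*Regular* will mean semisimple and strongly regular. For regular $\gamma\in\tilde G(F)$, let $T$ be the centralizer of $G_\gamma=Z_G(\gamma)^0$, and put $\tilde T=T\gamma$. We have $Z_G(\gamma)=T^\theta$. Let $r(\gamma)$ be the split rank of $T^{\theta,0}$.

The semisimple classes of $\tilde G$ are the points of an affine $F$-variety $\mathfrak C$. It is the quotient by $W^\theta$ of a torsor under $T^*/(1-\theta)T^*$.

### 1.2 Endoscopic data and transfer

An endoscopic datum $\mathbf G'=(G',\mathcal G',\tilde s)$ gives a twisted space $\tilde G'$ and an $F$-morphism $\tilde G'\to\mathfrak C$. An element $\delta\in\tilde G'(F)$ is called regular if its image is a regular class. It *corresponds* to a regular $\gamma\in K\tilde G(F)$ if the two have the same image. The datum is *relevant* if such a pair exists, and *elliptic* if $Z(\hat G')^{\Gamma,0}\subset Z(\hat G)$.

Let $\epsilon\in\tilde G'(F)$ and $\eta\in\tilde G(F)$ preserve Borel pairs $(B',T')$ and $(B,T)$ whose tori are defined over $F$. These pairs determine a map $\xi:T\to T/(1-\theta)T\simeq T'$. It extends canonically to $\xi:T\eta\to\tilde G'$, and the extension is defined over $F$ when the map of tori is. The sextuple $(\epsilon,B',T',B,T,\eta)$ is a *diagram* if $\xi$ is defined over $F$ and $\xi(\eta)=\epsilon$. Corresponding regular elements $\delta,\gamma$ are always joined by a diagram ([KS], 3.3). In particular the split rank $r(\delta)$ of $T'$ equals $r(\gamma)$.

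Fix Haar measures on the groups and an additive character of $F$. Fix also a positive definite form on $X_*(T^*)\otimes\mathbb Q$ invariant under $W$, $\Gamma$ and $\theta$. It yields non-degenerate invariant forms on $\mathfrak g$ and on every $\mathfrak g'$, for which the maps $\xi:\mathfrak t^\theta\to\mathfrak t'$ are isometries. Tori receive the measures coming from the self-dual measures on their Lie algebras.

A function $\varphi$ on the regular set of $K\tilde G(F)$ is *equivariant* if $\varphi(g^{-1}\gamma g)=\omega(g)^{-1}\varphi(\gamma)$ for rational $g$. The space $I=I(K\tilde G(F),\omega)$ consists of the equivariant functions
$$\gamma\mapsto D^{\tilde G}(\gamma)^{1/2}\int_{T^\theta(F)\backslash G(F)}\omega(g)f(g^{-1}\gamma g)\,dg,\qquad f\in C_c^\infty(K\tilde G(F)).$$
The value is $0$ by convention when $\omega$ is non-trivial on $T^\theta(F)$.

For relevant $\mathbf G'$, choose auxiliary data: a central extension $\tilde G'_1\to\tilde G'$, an embedding $\hat\xi_1:\mathcal G'\to{}^LG'_1$, and a transfer factor $\Delta_1$ without the term $\Delta_{IV}$. A lift of $\delta$ is written $\delta_1$. We view $SI(\mathbf G')$ as the space of normalized stable orbital integrals, with the prescribed central character, on the regular set of $\tilde G'_1(F)$.

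For any equivariant $\varphi$, define its transfer by
$$\varphi^{\mathbf G'}(\delta_1)=\sum_\gamma\Delta_1(\delta_1,\gamma)\varphi(\gamma),$$
where $\gamma$ runs over the rational classes corresponding to $\delta$. The constant $d(\theta^*)^{1/2}$ of [I] is absorbed in the Haar measure. The transfer theorem ([W1], [W2], [W3], [N], [S2]) says:

(1) if $\varphi\in I$, then $\varphi^{\mathbf G'}\in SI(\mathbf G')$.

The spaces attached to different auxiliary data, or to equivalent endoscopic data, are identified so as to match the transfer factors ([I], 2.5, 2.6). Thus:

(2) for $\Phi\in SI(\mathbf G')$ and corresponding $\delta,\gamma$, the quotient $\Phi(\delta_1)/\Delta_1(\delta_1,\gamma)$ is unchanged by these identifications.

We need one special case of the definition. Let $x\in Z(\hat G)$ satisfy $w(x)x^{-1}\in\hat G'$ for all $w\in W_F$, and let $\mu_x$ be the character of $G'(F)$ attached to this cocycle. Then $x\in\mathrm{Aut}(\mathbf G')$. Transport by $x$ multiplies $\hat\xi_1$ by the cocycle and leaves $\tilde G'_1$ and $\Delta_1$ unchanged. Hence:

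(3) $x$ acts on $SI(\mathbf G')$ as multiplication by a function on $\tilde G'(F)$ that transforms by $\mu_x$ and equals $1$ at every $\delta$ corresponding to some $\gamma$.

### 1.3 Image of the transfer

Let $M'$ be a Levi subgroup of $G'$, and let $\mathcal M$ be the centralizer of $Z(\hat M')^{\Gamma,0}$ in ${}^LG$. If $\mathcal M$ is the $L$-group of a Levi space $\tilde M$ of $K\tilde G$, then $\mathbf M'=(M',\mathcal G'\cap\mathcal M,\tilde s)$ is an elliptic datum for $\tilde M$. One calls $M'$ *relevant* if this holds and $\mathbf M'$ is relevant. Auxiliary data and transfer factors then restrict from $\mathbf G'$ to $\mathbf M'$. The constant term $\Phi\mapsto\Phi_{\tilde M'}$ is restriction of functions.

Let $\mathcal E$ be the finite set of classes of elliptic relevant data. Let $\mathcal E_+\supset\mathcal E$ be the set of classes of pairs $(\tilde M,\mathbf M')$, where $\mathbf M'$ is elliptic and relevant for the Levi space $\tilde M$. We fix representatives. Define $I^{\mathcal E}\subset\bigoplus_{\mathbf G'\in\mathcal E}SI(\mathbf G')$ as the space of families that extend to a family $(\Phi_{\mathbf M'})$ indexed by $\mathcal E_+$ such that:

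(1) $\Phi_{\mathbf M'}\in SI(\mathbf M')$ is invariant under $\mathrm{Aut}(\tilde M,\mathbf M')$;

(2) $(\Phi_{\mathbf G'})_{\tilde M'}=\Phi_{\mathbf M'}$ if $M'$ is a relevant Levi subgroup of $G'$;

(3) $(\Phi_{\mathbf G'})_{\tilde M'}=0$ if $M'$ is not relevant.

By (1), such a family is defined on all pairs, compatibly with equivalences. An element of $I$ or of $SI(\mathbf G')$ is *cuspidal* if it vanishes at the non-elliptic regular elements.

**Theorem.** *The transfer $I\to\bigoplus_{\mathbf G'\in\mathcal E}SI(\mathbf G')$ is injective, and its image is $I^{\mathcal E}$. It maps $I_{cusp}$ onto $\bigoplus_{\mathbf G'\in\mathcal E}SI_{cusp}(\mathbf G')^{\mathrm{Aut}(\mathbf G')}$.*

The inclusion of the image in $I^{\mathcal E}$ is formal. Given $\varphi\in I$, let $\Phi_{\mathbf M'}$ be the transfer of its constant term along $\tilde M$. Condition (1) holds because equivalences match the transfer factors.

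Suppose that $\delta\in\tilde M'(F)$ corresponds to $\gamma\in K\tilde G(F)$. A diagram matches the split centre of $M'$ with a split subtorus of $T^{\theta,0}$, whose centralizer is a Levi space dual to $\mathcal M$. So $M'$ is relevant, which gives (3). Moreover $\gamma$ is rationally conjugate to an element of $\tilde M(F)$ corresponding to $\delta$ for $\mathbf M'$. Two such elements are conjugate under $M$ and have their centralizers in $M$, so they are $G(F)$-conjugate only if they are $M(F)$-conjugate. The sums defining the two sides of (2) therefore coincide.

The rest of the article proves the other assertions.

## 2. Regular classes

### 2.1 Review of duality

For a morphism of $F$-tori $j:S\to U$, let $H^{1,0}(S\to U)$ be the group of classes of pairs $(c,u)$, where $c:\Gamma\to S$ is a cocycle, $u\in U$, and $\sigma(u)=u\,j(c(\sigma))$. The image of $U(F)$ is open in it. By [KS], Lemma A.3.B:

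(1) the group $H^{1,0}(W_F;\hat U\to\hat S)$ maps onto the group of continuous characters of $H^{1,0}(S\to U)$, with kernel the image of $\hat S^{\Gamma,0}$.

If $\hat U\to\hat S$ is surjective with kernel $\hat Z$, that group of characters is therefore $H^1(W_F,\hat Z)$. In particular $\mathbf a$ is a character of
$$A=H^{1,0}(T_{sc}\to T)=H^{1,0}(Z(G_{SC})\to Z(G)).$$
Its pullback under the map $G(F)\to A$, $z\pi(g)\mapsto(g\sigma(g)^{-1},z)$, is $\omega$.

### 2.2 Inversion on a stable class

This paragraph is the local form of the parametrization in [KS], 7.2, and [L2].

Fix a regular $\gamma\in\tilde G(F)$. Put $V=(1-\theta)T$ and $E=H^{1,0}(T_{sc}\xrightarrow{1-\theta}V)$. There is an exact sequence
$$T^\theta(F)\to A\to E\to H^1(F,T^\theta).$$
Let $\mathfrak K$ be the set of characters of $E$ that pull back to $\mathbf a$ on $A$. For $\gamma'=g^{-1}\gamma g\in\tilde G_p(F)$, write $g=z\pi(g_{sc})$ with $z$ central, and set
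$$\mathrm{inv}(\gamma')=\big(g_{sc}\nabla_p(\sigma)\sigma(g_{sc})^{-1},\,(1-\theta)z\big)\in E.$$

The image of $\mathrm{inv}(\gamma')$ in $H^1(F,T^\theta)$ is the usual invariant of $\gamma'$. It identifies the rational classes in the stable class of $\gamma$ with the elements that map to some $\pi\nabla_p$ in $H^1(F,G)$. Every element in the image of $E$ is of this kind, because its class in $H^1(F,G)$ comes from $T_{sc}$ and is fixed by $\mathrm{ad}_\gamma$. So the rational classes are in bijection with the cokernel of $A\to E$.

For equivariant $\varphi$, put $\varphi^\kappa(\gamma)=\sum_{\gamma'}\kappa(\mathrm{inv}\,\gamma')\varphi(\gamma')$, the sum being over these classes. Fourier inversion on the finite cokernel gives:

(1) if $\omega$ is trivial on $T^\theta(F)$, then $\varphi\mapsto(\varphi^\kappa(\gamma))_\kappa$ is a bijection from the equivariant functions on the stable class onto $\mathbb C^{\mathfrak K}$, and $\varphi(\gamma)=|\mathfrak K|^{-1}\sum_\kappa\varphi^\kappa(\gamma)$.

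If $\omega$ is non-trivial on $T^\theta(F)$, then $\mathfrak K$ is empty and equivariant functions vanish on the stable class.

Let $\tilde M$ be the centralizer of the maximal split subtorus of $T^{\theta,0}$. Choose $B\supset T$ preserved by $\gamma$ and making $M$ standard. This identifies the dual of $T$ with the torus $\hat T$ of a pinning of $\hat G$. We give $\hat T$ the Galois action $w_T$ dual to that of $T$. Then $\hat V=\hat T/\hat T^{\hat\theta,0}$ and $\hat T^{\Gamma,\hat\theta,0}\subset Z(\hat M)$. A choice of $\chi$-data gives a homomorphic section $\rho:W_F\to{}^LG$, fixed by $\hat\theta$ and acting on $\hat T$ by $w_T$ ([KS], 4.4).

Let $(\mathbf G',\delta)$ be a pair with $\delta$ corresponding to $\gamma$. After conjugating the datum, we may assume that $\tilde s=s\hat\theta$ with $s\in\hat T$, and that a diagram joining $\delta$ to $\gamma$ uses $(B,T)$. Then $\mathcal G'$ is generated by $\hat G_{\tilde s}$ and elements $t(w)^{-1}\rho(w)$, where $t(w)\in\hat T$ has a well-defined image in $\hat V$. The defining condition of an endoscopic datum says that

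(2) $w\mapsto(1-\hat\theta)(t(w))\,s\,w_T(s)^{-1}$ is a cocycle in $Z(\hat G)$ of class $\mathbf a$.

Equivalently, $(t,s_{ad})$ is a cocycle for $\hat V\to\hat T_{ad}$ whose character $\kappa$ lies in $\mathfrak K$.

By [KS], Theorem 5.1.D, we have $\Delta_1(\delta_1,\gamma')=\kappa(\mathrm{inv}\,\gamma')\Delta_1(\delta_1,\gamma)$. The definition of transfer factors on $K$-spaces ([I], 2.2, 2.3) gives the same formula across components. Indeed, transporting the diagram by $g_{sc}$ changes neither $\Delta_{II}$ nor the dual cocycle, and it divides the cocycle on the group side by $\mathrm{inv}(\gamma')$. Therefore
$$(3)\qquad \varphi^{\mathbf G'}(\delta_1)=\Delta_1(\delta_1,\gamma)\,\varphi^\kappa(\gamma).$$

**Lemma.** *(i) Every $\kappa\in\mathfrak K$ comes from a pair $(\mathbf G',\delta)$ with $\mathbf G'$ elliptic.*

*(ii) For $\Phi\in I^{\mathcal E}$ and such a pair, the quotient $\Phi_{\mathbf G'}(\delta_1)/\Delta_1(\delta_1,\gamma)$ depends only on $\kappa$.*

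Proof. (i) Represent $\kappa$ by $(t,s_{ad})$ and lift $s_{ad}$ to $s\in\hat T$. Characters of $V(F)$ extend to $T(F)$, so $t$ lifts to a cocycle in $\hat T$. Multiplying $s$ by an element of $\hat T^{\Gamma,\hat\theta,0}$ does not change $\kappa$. Use this freedom to maximize $\dim\hat G_{\tilde s}$.

By (2), $\hat G_{\tilde s}$ and the section $t^{-1}\rho$ generate the group $\mathcal G'$ of an endoscopic datum. Since $G'$ is quasi-split, $T/V$ embeds in $G'$ over $F$, dually to $\hat T^{\hat\theta,0}\subset\hat G'$ ([K], Corollary 2.2). The pair $(\mathbf G',\xi(\gamma))$ gives $\kappa$.

Suppose that the torus $Z(\hat G')^{\Gamma,0}\subset\hat T^{\Gamma,\hat\theta,0}$ had a non-trivial weight on $\hat{\mathfrak g}$. The weight space would contain an eigenvector of $\tilde s$. For a suitable $z$ in this torus, $z\tilde s$ would fix that vector as well as $\hat{\mathfrak g}'$, contradicting maximality. So $\mathbf G'$ is elliptic.

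(ii) Let $M'$ be the Levi subgroup of $G'$ in which $\delta$ is elliptic. Then $\mathbf M'$ is the datum for $\tilde M$ generated by $\hat M_{\tilde s}$ and $t^{-1}\rho$, and $\delta$ corresponds to $\gamma$ for this datum. By 1.3(2), the quotient can be computed with $\mathbf M'$.

Take two pairs giving the same $\kappa$. By 2.1(1), their cocycles $(t,s_{ad})$ differ by a coboundary and by the image of an element of
$$\hat T^{\Gamma,0}=\hat T^{\Gamma,\hat\theta,0}\cdot(1-\hat\theta)\hat T^{\Gamma,0}.$$
The second factor also gives a coboundary, and coboundaries are realized by conjugating the datum by $\hat T$. After such a conjugation, the two $t$ agree in $\hat V$ and the two $s$ differ by an element of $Z(\hat G)\hat T^{\Gamma,\hat\theta,0}\subset Z(\hat M)$.

The two data $\mathbf M'$ are thus equivalent by an element of $\hat T$. This equivalence is the identity on $\hat T^{\hat\theta,0}$, so it matches the stable classes of the two elements $\delta$. We conclude by 1.3(1) and 1.2(2). $\square$

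### 2.3 Support of a compatible family

The next lemma replaces [I], 1.12–1.14 and Corollary 2.6. It rests on the same vanishing of $H^2$, which Labesse had used for base change in [L1].

**Lemma.** *Let $\Phi\in I^{\mathcal E}$. If $\Phi_{\mathbf G'}(\delta_1)\neq0$, then $\delta$ corresponds to an element of $K\tilde G(F)$.*

Proof. Let $M'$ be the Levi subgroup in which $\delta$ is elliptic. By 1.3(2) and (3), it is relevant and $\Phi_{\mathbf M'}(\delta_1)\ne0$. By 1.1(1), it suffices to find $\gamma\in\tilde M$ in the class determined by $\delta$, together with a cocycle $k:\Gamma\to M_{SC}$ such that $\mathrm{ad}_{k(\sigma)}\sigma(\gamma)=\gamma$. This concerns only $\tilde M$, so we may assume $\tilde M=\tilde G$ and $\delta$ elliptic.

Fix corresponding elements $\delta_0$ and $\gamma_0$, and take the component containing $\gamma_0$ as base. Write $\delta=g'\delta_0$. By 1.3(1) and 1.2(3), $\mu_x(g')=1$ for every $x$.

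Put $\hat Z=\hat G'\cap Z(\hat G)$, and let $\pi':H\to G'$ be dual to $\hat G'\to\hat G'/\hat Z$. The map $\xi$ induces a homomorphism
$$A\to A'=H^{1,0}(Z(H)\to Z(G')).$$
Its image is open, because $\xi(T(F))$ is open in $T'(F)$ for any diagram. By 2.1, its dual is $H^1(W_F,\hat Z)\to H^1(W_F,Z(\hat G))$, whose kernel consists of the cocycles $w(x)x^{-1}$. Hence the image of $g'$ in $A'$ comes from $A$. Explicitly, there are $z\in Z(G)$, $y\in H$ and a cocycle $c:\Gamma\to Z(G_{SC})$ such that
$$\sigma(z)=z\,\pi(c(\sigma)),\qquad g'=\xi(z)\pi'(y),\qquad y\,\sigma(y)^{-1}=\xi(c(\sigma)).$$

Let $\tilde S=G_{SC}\gamma_0$ be the formal twisted space under $G_{SC}$ defined by $\mathrm{ad}_{\gamma_0}$. The datum $\mathbf G'$ induces a datum for $\tilde S$ with group $H$. A diagram joining $\delta_0$ to $\gamma_0$ lifts, and it identifies the endoscopic space of $\tilde S$ with $H\delta_0$.

Now twist the Galois action on $\tilde S$ by $c$, and therefore that on $H\delta_0$ by $\xi(c)$:
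$$\sigma(g\gamma_0)=c(\sigma)\sigma(g)\gamma_0,\qquad \sigma(u\delta_0)=\xi(c(\sigma))\sigma(u)\delta_0.$$
The maps $g\gamma_0\mapsto z\pi(g)\gamma_0\in\tilde G$ and $u\delta_0\mapsto\xi(z)\pi'(u)\delta_0\in\tilde G'$ are defined over $F$ and compatible with the correspondence of classes. The point $y\delta_0$ is rational and maps to $\delta$.

The class in $\tilde S$ determined by $y\delta_0$ is therefore Galois stable. Choose $\gamma$ in it, and a cochain $k$ in $G_{SC}$ with $\mathrm{ad}_{k(\sigma)}\sigma(\gamma)=\gamma$. The coboundary of $k$ is a $2$-cocycle in the centralizer $T_{sc}^\theta$ of $\gamma$, for the action $\mathrm{ad}_{k(\sigma)}\circ\sigma$.

This centralizer is a torus, since $\theta$ permutes a basis of $X_*(T_{sc})$. It is $F$-isogenous to the centralizer of $y\delta_0$ in $H$, which is anisotropic because $\delta$ and $\mathbf G'$ are elliptic. So $H^2(F,T^\theta_{sc})=0$ by Tate–Nakayama duality, and $k$ can be modified into a cocycle. The image of $\gamma$ in $\tilde G$ has the required property. $\square$

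### 2.4 Reduction of the theorem

For each $\kappa\in\mathfrak K$, choose a pair $(\mathbf G'_\kappa,\delta_\kappa)$ as in Lemma 2.2(i). By 2.2(1) and (3), every equivariant function satisfies
$$(1)\qquad\varphi(\gamma)=|\mathfrak K|^{-1}\sum_{\kappa\in\mathfrak K}\Delta_1(\delta_{\kappa,1},\gamma)^{-1}\varphi^{\mathbf G'_\kappa}(\delta_{\kappa,1}),$$
the right side being read as $0$ if $\mathfrak K$ is empty. So transfer is injective on equivariant functions. Also, $\varphi$ vanishes off the elliptic set if and only if all its transfers do.

A family of invariant cuspidal elements lies in $I^{\mathcal E}$, as one sees by extending it by zero on proper Levi spaces. The cuspidal assertion of the theorem therefore follows from the first assertion.

Let $\Phi\in I^{\mathcal E}$. By Lemma 2.2(ii) and 2.2(1), there is a unique equivariant function $\varphi$ such that $\varphi^{\mathbf G'}(\delta_1)=\Phi_{\mathbf G'}(\delta_1)$ whenever $\delta$ corresponds to some $\gamma$. At the other $\delta$, both sides vanish by Lemma 2.3. It remains to prove the following.

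**Proposition.** *If $\varphi$ is equivariant and $\varphi^{\mathbf G'}\in SI(\mathbf G')$ for all $\mathbf G'\in\mathcal E$, then $\varphi\in I$.*

## 3. The non-archimedean case

### 3.1 Review of Harish-Chandra descent

In this paragraph $F$ may still be real. Put $\mathfrak c=(\mathfrak t^*/W)(F)$, and let $\mathfrak c_{reg}$ be the locus where the discriminant of $\mathfrak g$ does not vanish. Write $q$ for the Chevalley map $\mathfrak g(F)\to\mathfrak c$. We use the same letter for the maps $\mathfrak g'(F)\to\mathfrak c$ obtained by identifying the Cartan subalgebra of $\mathfrak g'$ with $(\mathfrak t^*)^\theta$.

An element of any of these Lie algebras is *generic* if it lies above $\mathfrak c_{reg}$. No root vanishes identically on $(\mathfrak t^*)^\theta$. So, for semisimple $\eta$ and $\epsilon$, the generic elements of $\mathfrak g_\eta(F)$ and of $\mathfrak g'_\epsilon(F)$ form dense open sets of full measure. Identities between orbital integrals need only be checked there.

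Fix $o\in\mathfrak C(F)$. Let $\eta$ run over representatives of the finitely many rational classes of semisimple elements above $o$. Put $Z_\eta=Z_G(\eta)(F)$. For a neighbourhood $U$ of $0$ in $\mathfrak c$, put $\mathfrak u_\eta=\mathfrak g_\eta(F)\cap q^{-1}(U)$. For $h\in C_c^\infty(\mathfrak g_\eta(F))$ and generic $X\in\mathfrak g_\eta(F)$ with centralizer $T$ in $G$, set
$$J_\eta(X,h)=D^{G_\eta}(X)^{1/2}\int_{T^\theta(F)\backslash Z_\eta}\omega(z)h(z^{-1}Xz)\,dz,$$
or $0$ if $\omega$ is non-trivial on $T^\theta(F)$.

We take $U$ open and small, and also compact if $F$ is non-archimedean. The standard facts of descent are then:

(1) elements $\exp(X)\eta$ and $\exp(X')\eta'$, with $X\in\mathfrak u_\eta$ and $X'\in\mathfrak u_{\eta'}$, are rationally conjugate only if $\eta=\eta'$, and then only through $Z_\eta$; every semisimple element whose image is close enough to $o$ is rationally conjugate to one of them;

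(2) for any $h_\eta\in C_c^\infty(\mathfrak u_\eta)$, some $\varphi\in I$ satisfies $\varphi(\exp(X)\eta)=J_\eta(X,h_\eta)$ on each $\mathfrak u_\eta$ and vanishes off the conjugates of these elements;

(3) if $F$ is non-archimedean, then for every $\varphi\in I$ the function $X\mapsto\varphi(\exp(X)\eta)$ on $\mathfrak u_\eta$ has the form $J_\eta(X,h_\eta)$ with $h_\eta\in C_c^\infty(\mathfrak u_\eta)$.

### 3.2 Submodules stable under the Fourier transform

For the rest of Section 3, $F$ is non-archimedean. For each $\mathbf G'\in\mathcal E$, let $\epsilon$ run over representatives of the rational semisimple classes above $o$ for which $G'_\epsilon$ is quasi-split. Put
$$\mathcal S=\bigoplus_{\mathbf G',\epsilon}SI(\mathfrak g'_\epsilon(F)).$$
We view $\mathcal S$ as a space of functions on the disjoint union $\mathfrak Y$ of the generic sets of the $\mathfrak g'_\epsilon(F)$. Through $q$, it is a module over the locally constant functions on $\mathfrak c$.

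On each Lie algebra, let $\mathcal F$ be the Fourier transform multiplied by the Weil constant of the fixed quadratic form. It induces an automorphism of $\mathcal S$ ([W1]). We use two theorems, due respectively to Harish-Chandra and to Howe ([HC], Theorems 4.4 and 12.1):

(1) the Fourier transform of a regular semisimple orbital integral is a locally integrable function;

(2) given a lattice $L$ and a set that is compact modulo conjugation, the orbital integrals of the compactly supported $L$-invariant functions span a finite-dimensional space of functions on the regular part of that set.

**Lemma.** *Let $\mathcal J\subset\mathcal S$ be a submodule with $\mathcal F\mathcal J=\mathcal J$. Let $\Psi\in\mathcal S$. If on each fibre of $\mathfrak Y\to\mathfrak c_{reg}$ the function $\Psi$ agrees with some element of $\mathcal J$, then $\Psi\in\mathcal J$.*

Proof. There are finitely many conjugacy classes of Cartan subalgebras, and $q$ is proper on each Cartan subalgebra. The elements of $\mathcal S$ are locally constant on $\mathfrak Y$. So two elements that agree on one fibre agree on the nearby fibres. A partition of unity then gives $\lambda\Psi\in\mathcal J$ for every $\lambda\in C_c^\infty(\mathfrak c_{reg})$.

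Let $\lambda_n$ be the characteristic functions of an increasing sequence of compact open sets exhausting $\mathfrak c_{reg}$. Choose a compact open $\Omega\subset\mathfrak c$ with $\mathbf 1_\Omega\mathcal F\Psi=\mathcal F\Psi$, and put
$$\Psi_n=\mathbf 1_\Omega\,\mathcal F(\lambda_n\Psi)\in\mathcal J.$$

Represent $\Psi$ by a family $f$ of test functions. The functions $\lambda_nf$ are dominated by $|f|$ and tend to $f$ almost everywhere. By (1), $\Psi_n\to\mathcal F\Psi$ pointwise on $\mathfrak Y$.

The $\lambda_nf$ are supported in fixed lattices, so their Fourier transforms are invariant under fixed lattices. By (2), the $\Psi_n$ span a finite-dimensional space. Such a space of functions is closed under pointwise limits. Hence $\mathcal F\Psi\in\mathcal J$, and so $\Psi\in\mathcal J$. $\square$

### 3.3 Descent of transfer factors

Let $d=(\epsilon,B',T',B,T,\eta)$ be a diagram. Let $R_d$ be the set of pairs $(Y,X)\in\mathfrak g'_\epsilon(F)\times\mathfrak g_\eta(F)$ of generic elements that are conjugate under $G'_\epsilon\times G_\eta$ to some $(\xi(X_0),X_0)$ with $X_0\in\mathfrak t^\theta$. On $R_d$ we have $q(Y)=q(X)$.

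Waldspurger attaches to $d$ an ordinary endoscopic group $\bar H$ of $G_{\eta,SC}$, such that $\bar H_{SC}$ and $G'_{\epsilon,SC}$ form a non-standard endoscopic pair ([W3], §3). Apart from the central factors, $R_d$ is the composite of the two resulting correspondences. Let $\Delta_d$ be the Lie algebra transfer factor for $(\bar H,G_{\eta,SC})$, viewed as a function on $R_d$ and extended by zero. Split the surjection $\mathfrak g'_1\to\mathfrak g'$, so that $\exp(Y)\epsilon_1$ makes sense.

We use two published results. The first is [W3], Theorem 3.9:

(1) when $\Delta_d$ is suitably normalized, $\Delta_1(\exp(Y)\epsilon_1,\exp(X)\eta)=\Delta_d(Y,X)$ for all $(Y,X)\in R_d$ above a small neighbourhood of $0$.

For $h\in C_c^\infty(\mathfrak g_\eta(F))$, put
$$\tau_dh(Y)=\int_{\{X:\,(Y,X)\in R_d\}}\Delta_d(Y,X)\,D^{G_\eta}(X)^{1/2}\,h(X)\,dX.$$
The domain is a finite union of rational orbits. Each orbit carries the quotient of the measures on $\mathfrak g_\eta(F)$ and on the Cartan subalgebra.

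The second result is the existence of ordinary and non-standard transfer on Lie algebras, and their compatibility with the Fourier transform ([W1] and [W3], 1.8, made unconditional by [W2] and [N]):

(2) $\tau_dh\in SI(\mathfrak g'_\epsilon(F))$, and $\tau_d\mathcal F=\mathcal F\tau_d$.

Here we use that Weil constants are multiplicative in orthogonal sums. They also agree for the two members of a non-standard pair, since both equal the constant of a maximally split Cartan subalgebra.

**Lemma.** *For fixed $\epsilon$ and $\eta$ there are finitely many sets $R_d$, and distinct ones are disjoint. Let $U$ be small, let $Y$ be generic and above $U$, and let $X\in\mathfrak u_\eta$. Then $\exp(Y)\epsilon$ corresponds to $\exp(X)\eta$ if and only if $(Y,X)$ lies in some $R_d$.*

Proof. Over $\bar F$, the tori of $d$ can be conjugated by $G'_\epsilon\times G_\eta$ to fixed tori. This leaves finitely many choices of Borel subgroups, which proves finiteness.

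Suppose that $(Y,X)\in R_d\cap R_{d'}$. Conjugate both diagrams over $\bar F$ so that their tori are the centralizers of $Y$ and $X$ and both maps $\xi$ send $X$ to $Y$. These maps differ by an element of $W^\theta$ fixing $X$. That element is trivial because $X$ is generic, so $R_d=R_{d'}$.

Small pairs in $R_d$ clearly give corresponding elements. Conversely, take a diagram joining $\exp(Y)\epsilon$ to $\exp(X)\eta$. Then $Y\in\mathfrak t'$ and $X\in\mathfrak t^\theta$, so $\epsilon$ and $\eta$ preserve its Borel pairs, and
$$\exp(Y)\epsilon=\exp(\xi(X))\,\xi(\eta).$$
Both $\epsilon$ and $\xi(\eta)$ lie in the finite fibre above $o$ of the torsor defining $\mathfrak C$. For small $U$ they must therefore coincide, and $Y=\xi(X)$. The same Borel pairs thus give a diagram $d$ joining $\epsilon$ to $\eta$, with $(Y,X)\in R_d$. $\square$

### 3.4 Proof of Proposition 2.4 in the non-archimedean case

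For each $\epsilon$ and $\eta$, choose one diagram for each set $R_d$. Let
$$\tau=\sum_d\tau_d:\ \bigoplus_\eta C_c^\infty(\mathfrak g_\eta(F))\to\mathcal S,$$
and let $\mathcal J$ be the image of $\tau$. It is a submodule, because $q(Y)=q(X)$ on $R_d$. By 3.3(2), $\mathcal F\mathcal J=\mathcal J$.

For an equivariant function $\psi$, define a function on $\mathfrak Y$ by
$$\mathrm{loc}(\psi)(Y)=\mathbf 1_U(q(Y))\,\psi^{\mathbf G'}(\exp(Y)\epsilon_1).$$
We claim:

(1) if $\psi\in I$ and $h=(h_\eta)$ are related as in 3.1(2) or (3), then $\mathrm{loc}(\psi)=\tau(h)$.

Let $\gamma$ correspond to $\exp(Y)\epsilon$, with $Y$ above $U$. A diagram provides $X\in\mathfrak t^\theta(F)$ with $\xi(X)=Y$, and $\exp(-X)\gamma$ is semisimple and lies above $o$. So $\gamma$ is rationally conjugate into some $\exp(\mathfrak u_\eta)\eta$. By 3.1(1), the transfer at $\exp(Y)\epsilon_1$ is therefore
$$\sum_\eta\ \sum_{X\bmod Z_\eta}\Delta_1(\exp(Y)\epsilon_1,\exp(X)\eta)\,J_\eta(X,h_\eta).$$
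Since $\Delta_1(\delta_1,z^{-1}\gamma z)=\omega(z)\Delta_1(\delta_1,\gamma)$, the transfer factor can be moved inside the integral, where it absorbs $\omega$. Lemma 3.3 and 3.3(1) turn the result into $\tau(h)(Y)$. This proves (1).

Now let $\varphi$ be as in the proposition. For $U$ small:

(2) $\mathrm{loc}(\varphi)\in\mathcal S$.

To see this, apply (1) to $\tilde G'_1$ and its maximal endoscopic datum, for which transfer is stable orbital integration. The test function can first be made compactly supported by a stably invariant truncation around $\epsilon_1$. We find that $\varphi^{\mathbf G'}$ is given near $\epsilon_1$ by a stable orbital integral on $\mathfrak g'_{1,\epsilon_1}(F)$. Restricting to the direct factor $\mathfrak g'_\epsilon(F)$ gives (2).

On one fibre of $\mathfrak Y\to\mathfrak c_{reg}$, the function $\mathrm{loc}(\varphi)$ involves the values of $\varphi$ on only finitely many regular classes. These classes are closed, so some element of $I$ agrees with $\varphi$ on them. By (1), $\mathrm{loc}(\varphi)$ agrees on that fibre with an element of $\mathcal J$.

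Lemma 3.2 now gives $\mathrm{loc}(\varphi)=\tau(h)$ for some $h$, which we may replace by $\mathbf 1_Uh$. By 3.1(2) and (1), there is $\varphi_o\in I$ with $\mathrm{loc}(\varphi_o)=\mathrm{loc}(\varphi)$.

Every regular $\delta\in\tilde G'(F)$ with image close to $o$ is stably conjugate to some $\exp(Y)\epsilon$ with $Y$ above $U$. This follows from 3.1(1) for $\tilde G'$ and two results of Kottwitz. A semisimple element has a stable conjugate with quasi-split connected centralizer, and maximal tori transfer to that centralizer ([K], Lemma 3.3 and Corollary 2.2, applied in $G'_{AD}$).

So the transfers of $\varphi$ and $\varphi_o$ agree above a neighbourhood of $o$. By 2.4(1), $\varphi$ and $\varphi_o$ themselves agree there. The same formula shows that the support of $\varphi$ has relatively compact image in $\mathfrak C(F)$. Since $I$ is a module over the locally constant functions on $\mathfrak C(F)$, a finite partition of unity gives $\varphi\in I$. $\square$

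**Remark.** The local argument applies equally to a single datum $\mathbf G'$. Gluing the functions $\varphi_o$ shows that an element of $SI(\mathbf G')$ is the transfer of an element of $I$ as soon as it is the transfer of some equivariant function.

## 4. The real case

### 4.1 Functions without jumps

Let $F=\mathbb R$. On a twisted torus $\tilde T$, write $\gamma=\nu e$, where $\nu\in T$ and $e$ preserves a pinning. For a root $\alpha$, let $\alpha_{res}$ be its restriction to $T^{\theta,0}$, and let $N\alpha$ be the sum of its $\theta$-orbit. For indivisible $\alpha_{res}$, put
$$P_\alpha(\gamma)=\begin{cases}N\alpha(\nu)-1&\text{if }2\alpha_{res}\text{ is not a restricted root (type 1)},\\ N\alpha(\nu)^2-1&\text{otherwise (type 2)}.\end{cases}$$
Let $b_{\tilde T}$ be the product of the $P_\alpha/|P_\alpha|$ over the positive imaginary indivisible $\alpha_{res}$. We say that a function on the regular part of $\tilde T(\mathbb R)$ *has no jumps* if its product with $b_{\tilde T}$ extends smoothly to $\tilde T(\mathbb R)$. The same definition applies in $\tilde G'_1$. On a Cartan subalgebra, we use instead the product of the $\mathrm{sgn}(i\beta(X))$ over the positive imaginary roots $\beta$.

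For $\eta\in\tilde T(\mathbb R)$, we have $P_\alpha(\eta)=0$ exactly when $G_\eta$ has a root proportional to $\alpha_{res}$ ([KS], 1.3). So near $X=0$, $b_{\tilde T}(\exp(X)\eta)$ is a smooth non-vanishing multiple of the product of signs for $G_\eta$. The absence of jumps is thus preserved by descent.

We use two classical results. The first follows from the jump relations of Harish-Chandra and Shelstad ([S1], §4; [S2], §12):

(1) an element of $SI(\mathbf G')$ that vanishes where $r(\delta)>n$ has no jumps on the tori where $r(\delta)=n$.

The second is Bouaziz's theorem ([B], Theorem 3.3.1), read near the identity through the exponential map:

(2) let $H$ be a connected reductive real group, and let $\psi$ be an $H(\mathbb R)$-invariant function on the regular elements of the Cartan subalgebras of split rank $n$, without jumps and supported near $0$; then some $h\in C_c^\infty(\mathfrak h(\mathbb R))$ has normalized orbital integrals $I^H(X,h)$ equal to $\psi$ in split rank $n$ and equal to $0$ in larger split rank.

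**Lemma.** *Let $\varphi$ be an equivariant function whose support has relatively compact image in $\mathfrak C(\mathbb R)$. Suppose that $\varphi$ vanishes where $r>n$ and has no jumps where $r=n$. Then some element of $I$ agrees with $\varphi$ wherever $r\ge n$.*

Proof. By a smooth partition of unity on $\mathfrak C(\mathbb R)$ and 3.1(1), we may assume that $\varphi$ is supported in the conjugates of $\exp(\mathfrak u_\eta)\eta$ for a single $\eta$, above a compact part of $U$.

Following a device of [I], 4.2, put $H=Z(G_\eta)^0\times G_{\eta,SC}$. The character $\omega$ is trivial on $G_{\eta,SC}(\mathbb R)$. We may assume that it is trivial on $Z(G_\eta)^0(\mathbb R)$, since otherwise $\varphi=0$. It then factors through the finite quotient $Q$ of $Z_\eta$ by the image of $H(\mathbb R)$. We have
$$J_\eta(X,h)=c_X\sum_{z\in Q}\omega(z)\,I^H(z^{-1}Xz,h),$$
where $c_X>0$ depends only on the $Z_\eta$-class of the Cartan subalgebra containing $X$.

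Apply (2) to $\psi(X)=\varphi(\exp(X)\eta)/(c_X|Q|)$. Multiply the resulting $h$ by a smooth function on $\mathfrak c$ that is supported in $U$ and equals $1$ on the image of the support of $\psi$. By equivariance, $J_\eta(X,h)=\varphi(\exp(X)\eta)$ in split rank at least $n$. We conclude by 3.1(2). $\square$

### 4.2 Proof of Proposition 2.4 in the real case

Fix a diagram, with its map $\xi:\tilde T\to\tilde T'$. For pairs $(\delta_1,\gamma)$ with $\delta=\xi(\gamma)$, we have
$$(1)\qquad\Delta_1(\delta_1,\gamma)=u(\delta_1,\gamma)\,b_{\tilde T}(\gamma)\,b_{\tilde T'}(\delta)^{-1},$$
where $u$ is smooth and nowhere zero on all real points of $\tilde T'_1\times_{\tilde T'}\tilde T$.

To check this, take $\chi$-data equal to $z/|z|$ on the positive imaginary roots and trivial on the non-imaginary roots. Put $P'_\alpha=\alpha'(\xi(\nu))-1$ if $G'$ has a root $\alpha'$ positively proportional to $N\alpha$, and $P'_\alpha=1$ otherwise. By [KS], 1.3, this root is:

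- $N\alpha$, if $\alpha$ has type 1 and $N\hat\alpha(s)=1$;
- $2N\alpha$, if $\alpha$ has type 2 and $N\hat\alpha(s)=1$;
- $N\alpha$, if $\alpha$ has type 2 and $N\hat\alpha(s)=-1$.

In the other cases there is no such root. So the factor of $\Delta_{II}$ indexed by $\alpha_{res}$ is, by its definition, a constant times $\chi_{\alpha_{res}}(P_\alpha/P'_\alpha)$. The rest of $\Delta_1$ is a pairing with a fixed dual cocycle, and it transforms under $(T'_1\times_{T'}T)(\mathbb R)$ by a continuous character. This proves (1).

Let $\varphi$ be as in the proposition, and suppose that it vanishes where $r>n$. This is vacuously true for large $n$. Its transfers also vanish where $r>n$, so by 4.1(1) they have no jumps where $r=n$.

Take a twisted torus $\tilde T$ on which $r=n$. The set $\mathfrak K$ depends only on $\tilde T$. In 2.4(1) we can therefore use the same data and maps $\xi_\kappa$ for all regular $\gamma\in\tilde T(\mathbb R)$, with $\delta_\kappa=\xi_\kappa(\gamma)$. By (1),
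$$b_{\tilde T}(\gamma)\varphi(\gamma)=|\mathfrak K|^{-1}\sum_\kappa u_\kappa(\delta_{\kappa,1},\gamma)^{-1}\,b_{\tilde T'_\kappa}(\delta_\kappa)\,\varphi^{\mathbf G'_\kappa}(\delta_{\kappa,1}).$$
Locally on $\tilde T(\mathbb R)$, the lifts $\delta_{\kappa,1}$ can be chosen smoothly, so the right side extends smoothly. Thus $\varphi$ has no jumps where $r=n$. By 2.4(1), its support has relatively compact image in $\mathfrak C(\mathbb R)$.

Lemma 4.1 gives $\varphi_n\in I$ such that $\varphi-\varphi_n$ vanishes where $r\geq n$. By 1.2(1), the difference again satisfies the hypothesis of the proposition. Descending induction on $n$ gives $\varphi\in I$. This proves Proposition 2.4, and with it Theorem 1.3. $\square$
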